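\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[breaklinks,bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tbigo}{\widetilde{\mathcal{O}}}
\newcommand{\etal}{{et~al.}\xspace}
\newcommand{\cost}{\delta}
\newcommand{\sch}{\operatorname{sc}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}

\title{Distance labeling in planar graphs for every profile of edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a distance labeling scheme every node of a graph receives a binary string, and the distance between two nodes
has to be recovered from their two strings. For planar graphs, the optimal label length is now known to be about
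$n^{1/3}$ if all edges have unit length, and about $\sqrt{n}$ if the lengths are arbitrary polynomially bounded
integers. We determine it, up to a factor of $n^{o(1)}$, for everything in between. If the edges have integer lengths
bounded by $w_1,\ldots,w_n\le n^{\bigo(1)}$, then the answer is the least $\kappa$ with
$\sum_i\min(w_i,\kappa)\le\kappa^3$. In particular, labels of $n^{1/3+o(1)}$ bits suffice even when $n^{2/3}$
edges have arbitrary lengths, where the previous bound was $\tbigo(\sqrt{n})$, and $n^{2/3}$ is the threshold.
In contrast, having few \emph{distinct} lengths is not enough: two lengths force $\Omega(n^{3/7})$ bits, and
$\bigo(\log\log n)$ lengths force $\Omega(\sqrt{n/\log\log n})$ bits.
\end{abstract}

\section{Introduction}

A distance labeling scheme gives every node of a graph $G$ a binary string, called its label. A decoder that
does not know $G$ must then compute the distance $\cost_G(u,v)$ from the labels of $u$ and $v$. The quality of a
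scheme is measured by its longest label. We study this question for undirected planar graphs whose edge lengths
are positive integers bounded by $n^{\bigo(1)}$. These assumptions hold throughout, and $\tbigo$ hides
polylogarithmic factors.

Gavoille \etal~\cite{GPPR} showed that $\tbigo(\sqrt n)$ bits suffice for such graphs. They also proved lower
bounds of $\Omega(\sqrt n)$ with edge lengths and $\Omega(n^{1/3})$ without them. The first was raised to
$\Omega(\sqrt n\log n)$ by Abboud and Dahlgaard~\cite{AD}. The unweighted case stayed open for much longer.
Gawrychowski and Uzna\'nski~\cite{GU} obtained $\bigo(\sqrt n)$ bits, and Rotbart and Weimann~\cite{RW} obtained
$\tbigo(n^{1/3})$ bits for the nodes of one face. Very recently, Alstrup and Jensen~\cite{AJ} and, independently,
Rotbart and Adjiashvili~\cite{RA} reached $\tbigo(n^{1/3})$ bits for all nodes. So edge lengths make the problem
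polynomially harder, and it is natural to ask which lengths are responsible. The known results say little about this.
Subdividing the edges gives a bound in terms of the total length, which a single long edge can ruin. Storing the
distances to the endpoints of $c$ long edges gives $\tbigo(n^{1/3}+c)$, which is no better than the general bound
once $c=\sqrt n$.

We give a complete answer at the level of exponents. For a \emph{profile} $w=(w_1,\ldots,w_n)$ of positive
integers, let $\cG(w)$ be the class of connected planar graphs whose edges can be given distinct indices from
$\{1,\ldots,n\}$ so that the edge with index $i$ has length at most $w_i$. Define
$$\kappa(w)=\min\Big\{k\in\{1,2,\ldots\} \;:\; \sum_{i=1}^n\min(w_i,k)\le k^3\Big\}.$$
We design a scheme for $\cG(w)$ with labels of $\kappa(w)\cdot n^{o(1)}$ bits (Theorem~\ref{thm:upper}), and show
that $\Omega(\kappa(w))$ bits are necessary (Theorem~\ref{thm:lower}). For example, if $c$ edges have arbitrary
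lengths and the others have unit length, then $\kappa=\Theta(n^{1/3}+\sqrt c)$. If a fraction $x^{-p}$ of the
edges is longer than $x$, where $0<p<1$, then $\kappa=\Theta(n^{1/(2+p)})$.
We also show that the number of distinct lengths matters surprisingly little: with only $r$ of them the exponent
is at least $(2^r-1)/(2^{r+1}-1)$, that is $\frac13,\frac37,\frac7{15},\ldots$ (Theorem~\ref{thm:few}).
We have no matching upper bound for this last result when $r\ge2$. Also, because of the factor $n^{o(1)}$, our
scheme does not improve on~\cite{AJ,RA} for unweighted graphs.

The scheme has two new ingredients: separators made of the very paths that we want to intersect, and a way
to pay only $n^{o(1)}$ bits for a long edge of such a path. We motivate both by first recalling the unweighted scheme.

\section{Previous scheme}

The schemes of~\cite{AJ,RA} start with a BFS tree. By choosing one in every $n^{2/3}$ layers, they find
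$\bigo(n^{1/3})$ landmarks that split the graph into bands of depth $n^{2/3}$. Every node stores its distances to
the landmarks. The graph is then separated recursively by pairs of paths of the tree~\cite{LT}, and within a band
each of these paths has length $\ell\le n^{2/3}$. The distances from a node to consecutive nodes of a path are
described by a word of pluses and minuses. By planarity, the difference of two such words changes sign at most
twice~\cite{LP}. The main step shows that, under this condition, labels of $\tbigo(\sqrt\ell)$ bits determine the
length of the best route through the path. It is proved by repeatedly splitting the words with respect to a pivot word.

Both parts break down when some edges are long. First, the BFS tree plays two roles: its layers bound the number
of edges on a separator, and its paths are shortest paths. With edge lengths, no tree needs to have both properties.
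We therefore use no tree at all. We fix a shortest path for every pair, discard those that meet a landmark, and
show that a few of the \emph{remaining} paths can serve as separators for all of them. This follows by applying a
separator theorem to their intersection graph.

Second, a path may consist of $h$ long edges and of other edges with total length $\ell$. Its word is then far too
long. Treating the pieces between the long edges one by one costs $\sqrt{h\ell}$, while we can only afford
$h+\sqrt\ell$. We will run the pivot recursion on the whole word, but stop as soon as only letters of long edges are
left. It turns out that the words which remain at this point have short run-length encodings.

\section{Improved scheme}

A \emph{string graph} is the intersection graph of a family of curves in the plane. In particular, the intersection
graph of a family of paths in a planar graph is a string graph. We need the following theorem.

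\begin{theorem}[Lee~\cite{Lee}]
\label{thm:lee}
Every string graph with $N$ nodes and $m$ edges has a set of $\bigo(\sqrt m)$ nodes whose removal leaves
connected components with at most $\frac23N$ nodes each.
\end{theorem}

It gives us the separators. Note that the next lemma does not refer to edge lengths.

\begin{lemma}
\label{lem:cover}
Let $\cP$ be a family of at most $n^2$ paths in a planar graph on $n$ nodes. One can assign $\bigo(\log^4n)$
paths of $\cP$ to every node, so that each path of $\cP$ intersects some path assigned to both of its endpoints.
\end{lemma}

\begin{proof}
Let $\varepsilon=(c/\log n)^2$ for a small constant $c>0$. We process a nonempty subfamily $\cQ$, initially $\cP$,
as follows.

Suppose that some $P\in\cQ$ intersects at least $\varepsilon|\cQ|$ paths of $\cQ$, counting itself. Then we assign
$P$ to all endpoints of the paths of $\cQ$. The paths intersecting $P$ are now served, and we continue with the others.
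Otherwise, the intersection graph of $\cQ$ has at most $\varepsilon|\cQ|^2$ edges. By Theorem~\ref{thm:lee}, we can
\emph{postpone} $\bigo(\sqrt\varepsilon|\cQ|)$ paths so that the others form components of size at most
$\frac23|\cQ|$. We process each component separately.

Paths from different components are disjoint, so every node takes part in a single chain of steps. This chain has
$\bigo(\varepsilon^{-1}\log n)=\bigo(\log^3n)$ steps of the first kind. Every path takes part in $\bigo(\log n)$
steps of the second kind, so $\bigo(\sqrt\varepsilon|\cP|\log n)\le|\cP|/2$ paths are postponed in total.
We repeat the whole procedure on the postponed paths, and after $\bigo(\log n)$ repetitions none is left.
\end{proof}

We now turn to words. A \emph{word} on a finite set $A$ of integer positions is an element $x\in\{-1,+1\}^A$.
Its letters are called minuses and pluses. For an integer $t$ and words $x,y$ on $A$, let
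$$x(t)=\sum_{i\in A,\ i\le t}x_i,\qquad M(x,y)=\min_t\big(x(t)+y(t)\big).$$
Let $\sch(x,x')$ be the number of sign changes in the sequence $x-x'$ after deleting its zeros. A set of words is
\emph{admissible} if $\sch(x,x')\le2$ for any two of its members. A word is \emph{concave} on an interval if,
within this interval, no minus comes before a plus. Our main technical lemma is the following. The case $h=0$,
with a polylogarithmic factor in place of $n^{o(1)}$, is due to~\cite{AJ,RA}.

\begin{lemma}
\label{lem:words}
Let $X$ and $Y$ be admissible sets of at most $n$ words on $\{1,\ldots,d\}$, where $d\le n^{\bigo(1)}$. Suppose
that there are $h$ disjoint intervals, called runs, on each of which all words are concave, and that only $\ell$
positions lie outside of the runs. Then the words of $X$ and of $Y$ have labels of $(1+h+\sqrt\ell)\cdot n^{o(1)}$
bits, from which a fixed decoder computes $M(x,y)$ for any $x\in X$ and $y\in Y$.
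\end{lemma}

Before the proof, we describe how to split a word $x$ with respect to a pivot word $p$. Let $I$ and $J$ be the
positions of the minuses and of the pluses of $p$, and let $s(t)=x(t)+p(t)$. We define a word $x^I$ on $I$ and a
word $x^J$ on $J$ by
\begin{align*}
x^I_i=-1 &\iff s(i)<s(t)\ \text{ for all } t<i,\\
x^J_i=+1 &\iff s(i-1)<s(t)\ \text{ for all } t\ge i.
\end{align*}
This is a closed form of the sorting operation of~\cite{AJ,RA}, and parts (i) and (ii) below are theirs. We
include proofs, because we need to keep track of the original positions of the letters. The \emph{core} of a word is
the interval of integers from its first plus to its last minus. It is empty if no plus comes before a minus.
We write $y|_I$ for the restriction of $y$ to $I$, and $y\ge p$ if $y_i\ge p_i$ for all $i$.

\begin{lemma}
\label{lem:pivot}
For any words $x,x',y,p$ on the same positions:
\begin{enumerate}
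\item[(i)] if $y\ge p$ then $M(x,y)=M(x^I,y|_I)$, and if $y\le p$ then $M(x,y)=M(x,p)+M(x^J,y|_J)$;
\item[(ii)] $\sch(x^I,x'^I)+\sch(x^J,x'^J)\le\sch(x,x')$;
\item[(iii)] if $x$ and $p$ are concave on an interval, then so are $x^I$ and $x^J$;
\item[(iv)] the cores of $x^I$ and $x^J$ are disjoint and contained in the core of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The increments of $s$ are $-2$ or $0$ on $I$, and $0$ or $2$ on $J$.

(i) Let $g(t)=y(t)-p(t)$, so that $M(x,y)=\min_t(s(t)+g(t))$. If $y\ge p$, then $g$ is nondecreasing, so we may
replace $s(t)$ by $F(t)=\min_{t'\le t}s(t')$. Both $F$ and $g$ change only on $I$, where their increments are
$x^I_i-1$ and $y_i+1$. Hence $F(t)+g(t)=x^I(t)+y|_I(t)$. If $y\le p$, then $g$ is nonincreasing, and we may replace
$s(t)$ by $E(t)=\min_{t'\ge t}s(t')$. The function $E$ starts at $M(x,p)$. Both $E$ and $g$ change only on $J$,
where their increments are $x^J_i+1$ and $y_i-1$.

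(ii) Renumber the positions consecutively. Whenever $p$ has $(+,-)$ at positions $(i,i+1)$, change this to $(-,+)$.
At the same time, if $x$ has $(-,+)$ at these positions, change it to $(+,-)$, and do the same for $x'$.
The two increments of $s$ change in one of the ways
$$(2,0)\to(0,2),\qquad(0,-2)\to(-2,0),\qquad(2,-2)\to(0,0),\qquad(0,0)\to(0,0).$$
So only $s(i)$ changes. It is at least $\max(s(i-1),s(i+1))$ before the step and equal to $\min(s(i-1),s(i+1))$
after it. Therefore the letters of $x^I$ and $x^J$ at other positions stay the same. Both before and after the
step, the letter of $x^I$ in $\{i,i+1\}$ is a minus exactly when $s(i+1)<s(t)$ for all $t<i$, and the letter of
$x^J$ there is a plus exactly when $s(i-1)<s(t)$ for all $t>i$. Thus $x^I$ and $x^J$ do not change as sequences.
When no step is possible, $I$ precedes $J$, and $x$ is the concatenation of $x^I$ and $x^J$.

It remains to see that a step does not increase $\sch(x,x')$. If $x$ and $x'$ have equally many pluses in
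$\{i,i+1\}$, they agree there afterwards. Otherwise, the number and the sign of their nonzero differences there are
preserved.

(iii) On the interval, the increments of $s$ are nonincreasing. If $x^I_i=-1$, then the increment at $i$ is $-2$.
So are all later increments in the interval, and each of them gives a new minimum, that is a minus of $x^I$.
Symmetrically, if $x^J_i=+1$ then all earlier positions in the interval are pluses of $x^J$.

(iv) Let $t^*$ minimize $s$. If $x^I_i=-1$, then $x_i=-1$ and $i\le t^*$. If $x^I_i=+1$, then $x$ has a plus at
or before $i$, as otherwise $s$ would reach a new minimum at $i$. So the core of $x^I$ lies in the core of $x$ and
ends by $t^*$. Symmetrically, the core of $x^J$ lies in the core of $x$ and starts after $t^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:words}]
We first bound the average label length when $X$ and $Y$ are lists of $N\le n^2$ entries each, with repetitions
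allowed. The splitting rules, the potential and the final passage from average to maximum length follow~\cite{AJ,RA}.
The stopping rule and the accounting by types and cores are what allows us to handle the runs. Put
$$L=\lceil\log_{3/2}(dn^4)\rceil+1,\qquad\eta=\frac1{6L},\qquad\theta=2^{-\sqrt L},\qquad K=\frac4{\theta\eta^2}.$$
Then $L=\bigo(\log n)$ and $K=n^{o(1)}$.

\emph{The recursion.} A call consists of a set $A$ of positions and two nonempty lists of words on $A$. Each entry is a
copy of an original entry and carries an integer offset, initially zero. The \emph{value} of a pair of entries, one from
each list, is $M$ of their words plus both offsets. A call is a leaf if every position of $A$ lies in a run.
The two lists take turns in being \emph{active}, according to the parity of the depth. Consider an internal call.
Let $Y$ denote its active list and $X$ the other one, and let $m=|Y|$. For a list $Z$, let $S(Z)$ be the sum of
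$\sch(z,z')$ over all ordered pairs of its entries.

If $S(Y)\ge\theta\eta m^2$, we \emph{cut}. This can happen only if $|A|\ge2$. We split $A$ into its first and second
half, and create two children by restricting all words. In the second child, the offset of each entry is increased by the
sum of its letters in the first half. The value of a pair is the smaller of its values in the two children.

Otherwise, we \emph{pivot}. Sort $Y$ by the number of pluses, and consider the $\lceil\eta m\rceil$ entries starting
from rank $\lceil m/2\rceil$. Each has at most $(\frac12+\eta)m$ entries on either side. Two incomparable words
have a sign change, so one of these candidates, $p$, is incomparable with at most $S(Y)/(\eta m)<\theta m$ entries.
We create three children:
\begin{itemize}
\item the entries after $p$ with $y\ge p$, restricted to $I$, together with all words $x^I$;
\item the entries before $p$ with $y\le p$, restricted to $J$, together with all words $x^J$, whose offsets are
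increased by $M(x,p)$;
\item the \emph{side child}, with the entries incomparable with $p$ and the unchanged list $X$.
\end{itemize}
Children with an empty list are omitted. Every entry of $Y$ except $p$ goes to exactly one child, and by
Lemma~\ref{lem:pivot}(i) all its pairs keep their values there. Children other than side children are called
\emph{main}. By Lemma~\ref{lem:pivot}(iii), all words remain concave on the runs. The product $|A||X||Y|$ shrinks
to at most $\frac23$ of its value in every child, so the depth is at most $L$.

\emph{The labels.} When we pivot, $p$ records that it is the pivot, and every entry of $X$ records the value of its
pair with $p$. In a leaf, every entry records its offset and the run-length encoding of its word. Each record
includes an $\bigo(L)$-bit name of the call. The label of an original entry consists of the records of all its
copies. Given two labels, the decoder evaluates the pair in all leaves that contain both entries, and in all calls
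where one entry is the pivot and the other has recorded a value. By induction, the smallest result is $M(x,y)$.

\emph{The total length.} The \emph{type} of a call consists of its depth and of the set of depths at which the path
from the root to it enters a side child. A side child shrinks $|X||Y|\le2^L$ by a factor of $2^{\sqrt L}$, so this
happens at most $\sqrt L$ times. Hence there are at most $(L+1)^{\sqrt L+1}=n^{o(1)}$ types, and it is enough to
consider them one at a time.

Define the potential of a list $Z$ to be $|Z|^2+KS(Z)$ if $Z$ is active, and $2|Z|^2+KS(Z)$ otherwise.
We claim that, for either list, the potentials in the main children sum to at most $1+2\eta$ times the potential in
the parent. The sum of the values of $S$ does not grow, by Lemma~\ref{lem:pivot}(ii) and because restricting or
cutting words creates no sign changes. The list $X$ is duplicated, but its coefficient drops from 2 to 1. When we
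pivot, $Y$ gives lists of sizes $a,b\le(\frac12+\eta)m$ with $a+b\le m$, so $2a^2+2b^2\le(1+2\eta)m^2$. When we cut,
the new quadratic terms of $Y$ sum to $4m^2\le\eta KS(Y)$. This proves the claim. In a side child neither potential
grows, because $2\theta^2\le1$.

The calls of one type are either all main children or all side children of the calls of another type. So the
following statements hold for every type, by induction on the depth.
\begin{enumerate}
\item[(a)] The sets $A$ of its calls are disjoint.
\item[(b)] The sum of $|X|^2+|Y|^2$ over its calls is $\bigo(KN^2)$. Indeed, the potentials at the root are
$\bigo(KN^2)$ by admissibility, and $(1+2\eta)^L=\bigo(1)$.
\item[(c)] The copies of one original entry in its calls have disjoint cores. This follows from
Lemma~\ref{lem:pivot}(iv) and the fact that restricting a word can only shrink its core.
\end{enumerate}
By (a), a type has at most $\ell$ internal calls. By (b) and the Cauchy--Schwarz inequality, they contain
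$\bigo(N\sqrt{K\ell})$ entries. A call has at most three children, so the whole recursion contains
$(1+\sqrt\ell)Nn^{o(1)}$ entries, including those in the leaves.

Now consider a word in a leaf, and let $\sigma$ be the number of runs whose first position lies in its core.
If a minus is directly followed by a plus, then by concavity they belong to different runs. With at most two exceptions,
both letters lie in the core, and then so does the first position of the second run. Hence the encoding of the word
takes $\bigo((1+\sigma)\log n)$ bits. By (c), for one original entry and one type the values of $\sigma$ sum to at
most $h$. Altogether, the average label length is at most some $\lambda=(1+h+\sqrt\ell)\cdot n^{o(1)}$.

\emph{The maximum length.} Return to the sets $X$ and $Y$ of the statement. Let $U\subseteq X\times Y$ be the pairs that
cannot be decoded yet. Form two lists with one entry for each pair of $U$, and label them as above. At most a quarter of
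the $2|U|$ entries have labels longer than $4\lambda$. Every word keeps one of its labels of length at most $4\lambda$,
if it has any. This handles at least half of $U$, so $\bigo(\log n)$ rounds handle all pairs.
\end{proof}

Next, we translate the lemma back to graphs. Call a path \emph{$(h,\ell)$-short} if, after deleting at most $h$ of its
edges, the remaining edges have total length at most $\ell$.

\begin{lemma}
\label{lem:path}
Let $P$ be an $(h,\ell)$-short shortest path in a connected planar graph $G$ on $n$ nodes. There are labels of
$(1+h+\sqrt\ell)\cdot n^{o(1)}$ bits that give an upper bound on $\cost_G(u,v)$ for any $u,v$. The bound is exact
whenever some shortest path between $u$ and $v$ intersects $P$.
\end{lemma}

\begin{proof}
We may assume that $P$ has an edge. Replace every edge of length $w$ by a path of $2w$ unit edges, which makes the
graph bipartite. Then cut the plane open along $P$: its edges and inner nodes get a left and a right copy, and every
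other edge stays attached on its own side. The resulting graph $H$ is planar, connected and bipartite, and the two copies
of $P$ bound a face. We represent a node of $G$ that has been doubled by either of its copies.

Let $q_0,\ldots,q_d$ be one copy of $P$. The word of a node $u$ of $G$ has letters
$\cost_H(u,q_i)-\cost_H(u,q_{i-1})\in\{-1,+1\}$. Along a subdivided edge, $\cost_H(u,\cdot)$ is the minimum of two
linear functions, so the word is concave there. We take the deleted edges of $P$ as the runs, which leaves at most
$2\ell$ other positions.

These words are admissible by the usual argument~\cite{LP}. Let $f(z)=\cost_H(u,z)-\cost_H(u',z)$. Three sign changes
would give a threshold $\tau$ and four nodes, in order along the face, that lie alternately in $\{f<\tau\}$ and
$\{f\ge\tau\}$. But $f$ does not increase along a shortest path towards $u$, and does not decrease along a shortest
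path towards $u'$. So these two disjoint sets are connected, contradicting planarity.

We apply Lemma~\ref{lem:words} to each of the four ordered pairs of copies of $P$. Every node $u$ stores all the labels
of its words, together with $\cost_H(u,q_0)$. The decoder can then minimize $\cost_H(u,q)+\cost_H(v,q')$ over all
$q,q'$ that are copies of the same point of $P$, and it returns half of the minimum. Every such sum is the length of a
walk from $u$ to $v$ in the subdivided graph, so the result is at least $\cost_G(u,v)$. On the other hand, let
$z$ be a node of $P$. Since $P$ is a shortest path, some shortest path from $u$ to $z$ stays on $P$ after first
reaching it. This path survives in $H$ and ends in a copy of $z$. The same holds for $v$, so the result is at most
$\cost_G(u,z)+\cost_G(z,v)$.
\end{proof}

Together, Lemmas~\ref{lem:cover} and~\ref{lem:path} give a scheme whose size depends on the shortest paths, and hardly
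at all on the size of the graph.

\begin{theorem}
\label{thm:short}
For any $h$ and $\ell$, every connected planar graph $G$ on $n$ nodes has labels of $(1+h+\sqrt\ell)\cdot n^{o(1)}$
bits that give an upper bound on $\cost_G(u,v)$, possibly infinite, for any $u,v$. The bound is exact whenever $u$ and $v$
are joined by an $(h,\ell)$-short shortest path.
\end{theorem}

\begin{proof}
Let $\cP$ contain one such path for every pair that has one, and apply Lemma~\ref{lem:cover}. For every path $P$
assigned to it, a node stores the name of $P$ and its label from Lemma~\ref{lem:path}. The decoder returns the
smallest of the bounds given by the paths assigned to both nodes. If $\cP$ contains a path between $u$ and $v$, then one
of these paths intersects it, and the corresponding bound is exact.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:upper}
For every profile $w_1,\ldots,w_n\le n^{\bigo(1)}$, the class $\cG(w)$ has a distance labeling scheme with labels of
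$\kappa(w)\cdot n^{o(1)}$ bits.
\end{theorem}

\begin{proof}
Let $G\in\cG(w)$ and $\kappa=\kappa(w)$. Define the \emph{size} of an edge to be the minimum of its length and $\kappa$.
The sizes of all edges sum to at most $\kappa^3$. Fix a shortest path for every pair of nodes. Select each edge of size
$z$ independently with probability $\min(1,4z\ln(n+1)/\kappa^2)$. The expected number of selected edges is
$\bigo(\kappa\log n)$, and a path of total size greater than $\kappa^2$ avoids all of them with probability at most
$(n+1)^{-4}$. As $G$ has at most $n+1$ nodes, some set of $\bigo(\kappa\log n)$ edges meets all fixed paths of that size.
Every node stores its distances to the endpoints of these edges.

Any other fixed path has at most $\kappa$ edges longer than $\kappa$, and its remaining edges have total length at
most $\kappa^2$. So it is $(\kappa,\kappa^2)$-short. Every node also stores its label from Theorem~\ref{thm:short} with
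$h=\kappa$ and $\ell=\kappa^2$. The decoder returns the smaller of the bound given by these labels and the length of the
best route through a stored endpoint. Neither is below $\cost_G(u,v)$, and at least one is equal to it.
\end{proof}

\section{Lower bounds}

Our lower bounds use a weighted grid that encodes a matrix, an idea going back to~\cite{GPPR} (see also~\cite{AD}).
We state it in a form that leaves much freedom in choosing the lengths. The \emph{$k$-grid} has nodes $(i,j)$ for
$0\le i,j\le k$, with rows numbered from the top and columns from the left. Its \emph{terminals} are the nodes $(i,0)$
and $(k,j)$. For $1\le i,j\le k$, the \emph{excess} $e_{ij}$ of the face with bottom right corner $(i,j)$ is the total
length of its left and bottom edges minus the total length of its top and right edges.

\begin{lemma}
\label{lem:grid}
If all edges of the $k$-grid have length at least $k$ and all excesses belong to $\{0,1\}$, then the excesses are
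determined by the distances between the terminals.
\end{lemma}

\begin{proof}
Orient the edges rightwards and downwards. Let $V(a)=0$ for a horizontal edge $a$, and $V(a)=\sum_{j'>j}e_{ij'}$ for the
vertical edge $a$ entering $(i,j)$. The function $V$ has the same excesses as the lengths $|a|$. So there is a potential
$\pi$ on the nodes with $|a|=V(a)+\pi(v)-\pi(u)$ for every edge $a=(u,v)$. The length of a path from $(i,0)$ to $(k,j)$
is therefore $\pi(k,j)-\pi(i,0)$, plus $V(a)$ for each edge used forwards, plus $2|a|-V(a)$ for each edge used backwards.
All these edge terms are nonnegative.

Suppose that the rightmost column visited by the path is $j+t$. Then it uses at least $t$ horizontal edges backwards,
which contribute at least $2kt$. For every $i'>i$ it also enters row $i'$ from above, which contributes at least
$\sum_{j'>j}e_{i'j'}-t$. Hence the path that follows row $i$ and then column $j$ is a shortest one, and the distance is
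$$D(i,j)=\pi(k,j)-\pi(i,0)+\sum_{i'>i,\ j'>j}e_{i'j'}.$$
It follows that $e_{ij}=D(i-1,j-1)-D(i-1,j)-D(i,j-1)+D(i,j)$.
\end{proof}

There are at most $2k+2$ terminals. So if a class contains subdivisions of such grids with $2^{\Omega(k^2)}$ different
matrices of excesses, then every scheme for it has a label of $\Omega(k)$ bits.

\begin{theorem}
\label{thm:lower}
Every distance labeling scheme for $\cG(w)$ has a label of $\Omega(\kappa(w))$ bits.
\end{theorem}

\begin{proof}
We may assume that $\kappa=\kappa(w)\ge5$. Let $k=\lfloor(\kappa-1)/4\rfloor$. By the minimality of $\kappa$,
$$\sum_i\min(w_i,k)\ge\frac k{\kappa-1}\sum_i\min(w_i,\kappa-1)>k(\kappa-1)^2\ge16k^3.$$
So we can greedily form $4k^2\ge2k(k+1)$ disjoint groups of indices, in each of which the numbers $\min(w_i,k)$ sum to
between $2k$ and $3k$. Using some of the indices of one group, we can build a path of any integer length between 1 and $2k$.
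Given any binary matrix $(e_{ij})$, let every edge $a$ of the $k$-grid have length $k+V(a)\le2k$, with $V$ as above,
and replace it by a path built from its own group. The resulting graph belongs to $\cG(w)$, and
Lemma~\ref{lem:grid} applies.
\end{proof}

To use only a few distinct lengths, we realize the excesses in a different way. Roughly speaking, we carry each unit of
excess over a short distance, and then exchange many small units for a single larger one.

\begin{theorem}
\label{thm:few}
For every fixed $r\ge2$, distance labeling of planar graphs with at most $n$ nodes and $r$ distinct edge lengths
requires labels of $\Omega\big(n^{(2^r-1)/(2^{r+1}-1)}\big)$ bits. With $\bigo(\log\log n)$ distinct lengths, it requires
$\Omega(\sqrt{n/\log\log n})$ bits. In both cases the lengths are integers not exceeding $\sqrt n$ that depend only on
$n$ and $r$.
\end{theorem}

\begin{proof}
Let $b$ be even, $s_0=1$ and $s_{t+1}=bs_t^2$, so that $s_t=b^{2^t-1}$. Let $k\le s_r$ be a multiple of $s_{r-1}$.
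We use the lengths $\lambda_0=1$ and $\lambda_t=s_t^2/2$ for $0<t<r$. For every $t<r$, partition the faces of the
$k$-grid into squares of side $s_t$, called \emph{$t$-blocks}. Split every row of faces into consecutive pairs, and
choose one face from each pair. There are $2^{k^2/2}$ ways to do so. For $t\ge1$, every $t$-block contains exactly
$\lambda_t$ chosen faces.

We start by making every edge of the grid a path of $2b$ pieces of length $\lambda_{r-1}$. Now all edges have
length $s_r\ge k$, and all excesses are zero. To \emph{send} $\lambda$ from a face $f$ to a face $f'$, we walk from $f$ to
$f'$ by steps to the left and downwards, and insert a piece of length $\lambda$ into every edge that we cross. This
increases the excess of $f$ by $\lambda$, decreases the excess of $f'$ by $\lambda$, and changes no other excess.

The \emph{corner} of a block is its bottom left face. Every chosen face sends $\lambda_0$ to the corner of its 1-block.
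For $0<t<r-1$, the corner of every $t$-block sends $\lambda_t$ to the corner of its $(t+1)$-block. Finally, the corner of
every $(r-1)$-block sends $\lambda_{r-1}$ out of the grid through its left side. For $t\ge1$, the corner of a $t$-block
receives a total of $\lambda_t$ from the previous level and sends the same amount on. So the chosen faces end with excess 1
and all other faces with excess 0. By Lemma~\ref{lem:grid}, some label has $\Omega(k)$ bits.

At level $t$ there are at most $(k/s_t)^2$ walks, each of at most $2s_{t+1}$ steps, so they insert at most $2bk^2$
pieces. The graph thus has $\bigo(rbk^2)$ nodes. For fixed $r$, we take $k=s_r=b^{2^r-1}$. This gives
$\bigo(b^{2^{r+1}-1})$ nodes, and we choose $b$ as large as possible. For the second claim, we take $b=2$, let $k$ be a
power of two, and let $r=\bigo(\log\log k)$ be the least integer with $s_r\ge k$. This gives $\bigo(k^2\log\log k)$ nodes,
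and we choose $k$ as large as possible.

In the first case all lengths are at most $k\le\sqrt n$. In the second case only $\lambda_{r-1}$ can exceed $k$. If it
does, we replace each piece of this length that was inserted by a walk by $\lambda_{r-1}/k$ pieces of length $k$. There are
at most $k^3/s_{r-1}^2$ such pieces, so this adds $\bigo(k^2)$ nodes. We also replace the initial pieces of every edge by a
single piece of length $k$, which changes no excess.
\end{proof}

\end{document}
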